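\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\f}{\phi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Gb}{\overline{\Gamma}}
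\newcommand{\Eb}{\overline{E}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\fb}{\overline{\phi}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\rk}{\operatorname{rank}}

\title[Difference Galois groups with prescribed singularities]{Difference Galois groups of linear differential equations with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero, and equip $k(x)$ with the derivation $\frac{d}{dx}$ and the shift $x\mapsto x+1$. For every finite set of classes in $k/\Z$, including the empty set, we determine the difference algebraic groups that are difference Galois groups of linear differential equations whose finite singularities lie in these classes. For a non-empty set we also find the least possible slopes. In particular, we compute the exact number of classes needed to realize a given linear algebraic group.
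\end{abstract}

\maketitle

\section*{Introduction}

Once a group is known to be a Galois group over a rational function field, one asks how many singularities are needed to realize it. For polynomials, Riemann's existence theorem gives the answer: a finite group belongs to an extension of $\C(x)$ unramified outside $\infty$ and $s$ given points if and only if it is generated by $s$ elements.

For linear differential equations the answer is due to Ramis (see \cite{vdP}, \cite[Ch.~11]{vdPS}). A linear algebraic group $\G$ belongs to an equation that is non-singular outside $\infty$ and $s$ given points if and only if the quotient of $\G$ by the subgroup generated by all its tori has a dense subgroup with $s$ generators.

This article answers the same question in the $\s$-Galois theory of linear differential equations \cite{DHW1}. The base field is $k(x)$, with $k$ algebraically closed of characteristic zero, $\de=\frac{d}{dx}$ and $\s(f(x))=f(x+1)$. Our starting point is the theorem of Bachmayr and Wibmer \cite[Thm.~5.2]{BW}: for every linear algebraic group $\G$ over $\C$, the associated $\s$-algebraic group $[\s]\G$ is a $\s$-Galois group over $\C(x)$. A $\s$-Picard-Vessiot ring contains, along with a solution, all its shifts. We therefore prescribe the singularities modulo $\Z$, and do not restrict the number of singular points inside a class.

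To state the answer, let $G\leq\GL_n$ be a $\s$-algebraic group. Let $\Gh$ be the proalgebraic group of all sequences in $\GL_n(k)^\Z$ that solve the difference equations defining $G$, and let $\Gh_f$ be the closure of the group of sequences with almost all entries equal to $1$. The \emph{degree} $\deg\chi$ of a character $\chi$ of $\Gh$ is the least $j\geq0$ such that $(\s-1)^j$ kills $\chi$, or $\infty$ if there is none. We call $G$ \emph{admissible} if $G$ is $\s$-reduced and $\Gh/\Gh_f$ is a torus whose characters have finite degree. The largest of these degrees is denoted by $d(G)$. We write $\Gm^\s$ for the subgroup of $\Gm$ defined by $\s(g)=g$; it acts on $[\s]\Ga^r$ by scalars.

\begin{thm*}[Theorem \ref{thm: main}]
Let $\Sigma\subseteq k$ be a union of $s$ classes modulo $\Z$, where $1\leq s<\infty$. A $\s$-algebraic group $G$ is a $\s$-Galois group of an equation $\de(y)=Ay$ over $k(x)$ with all finite poles of $A$ in $\Sigma$ if and only if $G$ is admissible and has no quotient isomorphic to
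$$[\s](\Z/p\Z)^{s+1}\ \ (p\text{ prime}),\qquad [\s]\Ga^{s+1}\qquad\text{or}\qquad [\s]\Ga^{s+1}\rtimes\Gm^\s .$$
The equation can then be chosen regular singular at all finite points and with slopes at most $d(G)$ at $\infty$. This bound is optimal for every $G$.
\end{thm*}

For $s=0$ there are further obstructions.

\begin{thm*}[Theorem \ref{thm: polynomial}]
A $\s$-algebraic group $G$ is a $\s$-Galois group of an equation $\de(y)=Ay$ with $A\in k[x]^{n\times n}$ if and only if $G$ is admissible, $\Gh$ is connected, and every character $\chi$ of $\Gh$ has finite degree and satisfies $\dim_kH^1(\Gh,k_\chi)\leq\max(\deg\chi-1,0)$.
\end{thm*}

For algebraic groups we obtain the following sharp form of the theorem of Bachmayr and Wibmer. Let $w(\G)$ be the largest $r$ such that $\Ga^r$, or $(\Z/p\Z)^r$ for some prime $p$, is a quotient of $\G$.

\begin{cor*}[Corollary \ref{cor: algebraic}]
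The least number of classes of finite singularities needed to realize $[\s]\G$ over $k(x)$ is $0$ if $\G$ is connected and perfect, and $\max(1,w(\G))$ otherwise. With any $\max(1,w(\G))$ prescribed classes, the equation can be chosen regular singular everywhere.
\end{cor*}

For example, connected reductive groups, perfect groups and symmetric groups all occur for regular singular equations with singularities in $\Z\cup\{\infty\}$.

Our main tool is a theorem on embedding problems (Theorem \ref{thm: embedding}). The group $\Gh_f$ has a finite filtration with quotients of the form $L^\Z$, where $L$ is an algebraic group. A $\s$-equivariant lifting problem with kernel $L^\Z$ is equivalent to an ordinary lifting problem with kernel $L$. The work consists in solving the latter so that all shifts of the solution are independent, without using a new class of singularities.

\subsection*{Inverse problems for linear differential equations}
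The unrestricted inverse problem was solved over $\C(x)$ in \cite{TT}. Over $k(x)$ it was solved in \cite{MS} for connected groups and in \cite{Hartmann} in general. The use of embedding problems goes back to Kovacic \cite{Kovacic}. The absolute differential Galois group of $k(x)$ is now known to be free \cite{BHHW,FW}, but this carries no information on the action of $\s$. The inverse problem for linear \emph{difference} equations is a different question, for which see \cite{Feng}.

\subsection*{The inverse problem in $\s$-Galois theory}
First observations were made in \cite{DHW2}. The closest earlier work is \cite{BW}. The patching construction there is analytic. It uses a new class of singularities for each member of a generating family of subgroups, and irregular finite singularities for the tori. It is also shown in \cite[Section 6]{BW} that $\s$-Galois groups over $\C(x)$ are $\s$-reduced and $\s$-connected, and that proper non-trivial subgroups of $\Ga$ do not occur. Admissibility accounts for these restrictions.

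\subsection*{Group shifts}
Decompositions into full shifts were obtained for finite alphabets by Kitchens \cite{Kitchens}, Forney and Trott \cite{FT}, and Wibmer \cite{WibExp}. Our filtration is the granule decomposition of \cite{FT}, adapted to alphabets that are algebraic groups.

\medskip

The article is organized as follows. Section 1 contains the group theory. Section 2 describes the differential fundamental group of the complement of $\Sigma$ and shows that admissibility is necessary. In Section 3 we solve embedding problems with kernel $L^\Z$. These are assembled in Section 4, and Section 5 treats polynomial coefficients.

\section{Difference algebraic groups and group shifts}

Throughout, $k$ is algebraically closed of characteristic zero and $\s$ is the identity on $k$. For $\s$-algebraic groups and $\s$-Picard-Vessiot rings we use the terminology of \cite[Section 1]{BW}. Algebraic groups are linear, and semisimple groups are connected. A proalgebraic group is an affine group scheme over $k$. Such groups are reduced, morphisms between them have closed image, and quotient maps are surjective on $k$-points. We therefore argue with $k$-points. Subgroups are understood to be closed.

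A \emph{module} over a proalgebraic group $\Gamma$ is either a finite dimensional representation over $k$, or a finite dimensional $\F_p$-vector space on which $\Gamma$ acts through a finite quotient. We write $\F$ for its field of scalars, and $k_\chi$ for the representation given by a character $\chi$. Cocycles are required to be morphisms of schemes.

\subsection{Group shifts}

\begin{Def}
A \emph{group shift} is a proalgebraic group $\Gamma$ with an automorphism $\s$ that admits a \emph{coordinate map}, i.e., a morphism $\pi\colon\Gamma\to E$ to an algebraic group with $\bigcap_{n\in\Z}\ker(\pi\s^n)=1$.
\end{Def}

The coordinates $\gamma_n=\pi\s^n(\gamma)$ identify $\Gamma$ with a subgroup of $E^\Z$. The \emph{support} of $\gamma$ is $\{n\mid\gamma_n\neq1\}$. Every morphism from $\Gamma$ to an algebraic group factors through finitely many coordinates, so having finite support does not depend on $\pi$. We let $\Gamma_f$ be the closure of the set of elements of finite support. A subgroup $K$ is \emph{invariant} if $\s(K)=K$, and a morphism is \emph{equivariant} if it commutes with $\s$.

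Let $G\leq\GL_n$ be a $\s$-algebraic group. Then $G^\sharp=\Spec(k\{G\})$ is a subgroup of $\GL_n^\N$, and $\s$ acts on it as the left shift. Quotient maps of $\s$-algebraic groups correspond to equivariant surjections between these proalgebraic groups. The group $\Gh$ is the projective limit of $\cdots\xrightarrow{\s}G^\sharp\xrightarrow{\s}G^\sharp$. It is a group shift and does not depend on the embedding. The group $G$ is $\s$-reduced if and only if $\s$ is surjective on $G^\sharp$, and then $\Gh\to G^\sharp$ is surjective.

The next lemma is known (see \cite{WibFin,Phung}); we include the short argument.

\begin{lem}\label{lem: finite type}
For an invariant subgroup $K$ of $E^\Z$ there is an $m$ such that $K$ contains every sequence all of whose blocks of length $m+1$ occur in $K$.
\end{lem}
\begin{proof}
The subgroups $E_m=\{\gamma_0\mid\gamma\in K,\ \gamma_{-1}=\dots=\gamma_{-m}=1\}$ of $E$ decrease, so they are constant from some $m$ on. Let $\eta$ be a sequence as in the statement, and suppose $\gamma\in K$ agrees with $\eta$ on $[i,j-1]$, where $j-i\geq m$. Then $(\eta\gamma^{-1})_j\in E_m=E_{j-i}$, so $\gamma$ can be corrected within $K$ to agree with $\eta$ on $[i,j]$. Thus all blocks of $\eta$ occur in $K$, and $\eta\in K$ because $K$ is closed.
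\end{proof}

Write $K|_J$ for the projection of $K$ to $E^J$. If $K$ is normal and invariant in $\Gamma$, then $\Gamma/K\to\Gamma|_{[0,m]}/K|_{[0,m]}$ is a coordinate map. Hence $\Gamma/K$ is again a group shift.

\subsection{Filtrations by full shifts}

Let $L$ be an algebraic normal subgroup of a group shift $\Gamma$ and put $L_n=\s^{-n}(L)$. A subgroup $K$ is a \emph{full shift in $\Gamma$ with base $L$} if it is the direct product $\prod_{n\in\Z}L_n$. A \emph{chart} for $K$ is a surjection $\pi\colon\Gamma\to E$ onto an algebraic group that is injective on $L=L_0$ and trivial on $L_n$ for $n\neq0$. Any sufficiently large algebraic quotient of $\Gamma/\prod_{n\neq0}L_n$ gives a chart. We regard $L$ as a subgroup of $E$, put $\Gb=\Gamma/K$ and $\Eb=E/L$, and let $\overline\pi\colon\Gb\to\Eb$ be the induced map.

\begin{lem}\label{lem: chart}
In this situation the following holds.
\begin{enumerate}
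\item Every element of $\Gb$ of finite support lifts to an element of $\Gamma$ of finite support.
\item Let $\Pi$ be a proalgebraic group with an automorphism $\s$ and let $\rb\colon\Pi\to\Gb$ be equivariant. For every morphism $\f\colon\Pi\to E$ lifting $\overline\pi\,\rb$, there is a unique equivariant lift $\rho\colon\Pi\to\Gamma$ of $\rb$ with $\pi\rho=\f$.
\end{enumerate}
\end{lem}
\begin{proof}
The projection to $\Gb$ and the maps $\pi\s^n$ define a morphism
$$\Gamma\longrightarrow\{(\overline\gamma,(e_n))\in\Gb\times E^\Z\mid e_nL=\overline\pi\s^n(\overline\gamma)\text{ for all }n\}.$$
It induces the identity on $\Gb$ and an isomorphism $K\to L^\Z$, so it is an isomorphism. For (i) choose $e_n=1$ for almost all $n$. For (ii) take $\rho=(\rb,(\f\s^n)_{n\in\Z})$.
\end{proof}

We call a non-trivial algebraic normal subgroup of $\Gamma$ \emph{basic} if it is a simple $\Gamma$-module under conjugation, a non-abelian finite minimal normal subgroup, a torus, or a semisimple group. A \emph{basic chain} of length $\ell$ is a chain $1=N_0\leq\dots\leq N_\ell$ of normal invariant subgroups of $\Gamma$ such that each $N_i/N_{i-1}$ is a full shift in $\Gamma/N_{i-1}$ with basic base.

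\begin{prop}\label{prop: filtration}
Let $\Gamma$ be a group shift.
\begin{enumerate}
\item For every normal invariant subgroup $K$ there is a basic chain ending with $K_f$.
\item $(\Gamma/\Gamma_f)_f=1$.
\item If $\Gamma_f=1$, then the algebraic quotients of $\Gamma$ have bounded dimension.
\end{enumerate}
\end{prop}
\begin{proof}
Fix coordinates $\Gamma\leq E^\Z$, and let $K_J$ be the group of elements of $K$ supported in $J$. It is normal in $\Gamma$. Let $m$ be as in Lemma \ref{lem: finite type}. An element of $K|_{[-m,j+m]}$ whose first and last $m$ entries are trivial extends by $1$'s to an element of $K$. Hence
\begin{equation}\label{eq: dim}
\dim K_{[0,j]}\geq\dim K|_{[-m,j+m]}-2m\dim E .
\end{equation}
For $K=\Gamma$ this proves (iii).

Let $P_j$ be the smallest subgroup containing all $K_{[n,n+j]}$, with $P_{-1}=1$. We first show that $K_f=P_j$ for large $j$. Let $B_j$ and $B$ be the images of $K_{[0,j]}$ and $K_{[0,\infty)}$ in the zeroth coordinate, so that $B_0\leq B_1\leq\dots\leq B$. We have $\dim K_{[0,j]}=\sum_{i=0}^j\dim B_i$ and $\dim K|_{[0,j]}\geq(j+1)\dim B$. By \eqref{eq: dim}, $\dim B_i=\dim B$ for large $i$. As $B$ has finitely many components, the $B_i$ are constant from some $j_0$ on. For $j>j_0$ this gives $K_{[0,j]}=K_{[0,j_0]}K_{[1,j]}$, and $K_f=P_{j_0}$ follows by induction on $j$.

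Next we prove by induction on $j\geq 0$:
\begin{itemize}
\item[(a)] $P_j/P_{j-1}$ is a full shift in $\Gamma/P_{j-1}$;
\item[(b)] every element of $P_j$ is a product $uv$ with $u,v\in P_j$ supported in $(-\infty,j]$ and $[1,\infty)$, respectively.
\end{itemize}
Note that (b) is trivial for $j=-1$. Let $L_n$ be the image of $K_{[n,n+j]}$ in $\Gamma/P_{j-1}$. Distinct $L_n$ commute, since $[K_J,K_{J'}]\leq K_{J\cap J'}$. For $p_n\in K_{[n,n+j]}$, the ordered product $p=\prod_{n\in\Z}p_n$ is defined coordinatewise. This yields a surjective morphism $\prod_nL_n\to P_j/P_{j-1}$. Write $p=uv$ with $u=\prod_{n\leq0}p_n$ and $v=\prod_{n>0}p_n$. Every element of $P_j$ has the form $uvu'v'=(u\cdot vu'v^{-1})(vv')$, with $u',v'$ as in (b) for $j-1$. This proves (b). If $p\in P_{j-1}$, write $p=u'v'$ as in (b) for $j-1$. Then $u'^{-1}u=v'v^{-1}$ lies in $K_{[1,j]}\leq P_{j-1}$, so $u\in P_{j-1}$. By shifting, every $\prod_{n\leq i}p_n$ lies in $P_{j-1}$, and hence so does every $p_n$. This proves (a).

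A subgroup $L'$ of a base $L$ that is normal in the ambient group is the base of a smaller full shift, and the quotient is a full shift with base $L/L'$. Refining the series formed by $L$, its identity component, its radical and its unipotent radical, we obtain (i). Finally, (ii) follows from (i) and Lemma \ref{lem: chart}(i).
\end{proof}

\subsection{Cohomology of group shifts}

Let $\Gamma$ be a proalgebraic group with an automorphism $\s$. For a module $V$, let $V^{(n)}$ be its pullback under $\s^n$. We call $V$ \emph{periodic} if $V^{(n)}\simeq V$ for some $n\geq1$. The \emph{constant} modules are the trivial modules $\F_p$ and the $k_\chi$ with $\chi\s=\chi$. For constant $V$, the rule $c\mapsto c\circ\s$ makes $H^1(\Gamma,V)$ a module over the principal ideal domain $\F[\s^{\pm1}]$. We set
$$w(\Gamma)=\sup_{V\text{ constant}}\rk_{\F[\s^{\pm1}]}H^1(\Gamma,V).$$
Inflation is injective on $H^1$, so $w$ does not increase on passing to equivariant quotients.

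\begin{lem}\label{lem: H1 bound}
Let $\Gamma$ be a group shift with a basic chain of length $\ell$ such that $\Gamma/N_\ell$ is a torus. Then $w(\Gamma)\leq\ell$. If $V$ is a simple non-periodic module, then $\dim_\F H^1(\Gamma,V)$ is finite, and it is at most $\ell$ if $\F=k$.
\end{lem}
\begin{proof}
We use induction on $\ell$. For a torus all the groups $H^1$ vanish. Let $N_1=\prod L_n$ and let $V$ be simple. If $N_1$ acts trivially on $V$, which is the case for constant $V$, there is an exact sequence
\begin{equation}\label{eq: infres}
0\to H^1(\Gamma/N_1,V)\to H^1(\Gamma,V)\to\Hom_\Gamma(N_1,V)=\bigoplus_{n\in\Z}\Hom_\Gamma(L_n,V).
\end{equation}
Since $L_n$ is basic, the $n$-th summand vanishes unless $L_n\simeq V$. For constant $V$ the last term therefore has rank at most one. For non-periodic $V$ at most one summand is non-zero, and it is isomorphic to $\End_\Gamma(V)$, which is $k$ or a finite field.

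If some $L_n$ acts non-trivially, then $V^{L_n}=0$, so $H^1(\Gamma,V)$ embeds into $H^1(L_n,V)$. This group is finite if $V$ is. If $\F=k$, then $L_n$ is not unipotent. Being basic, it is linearly reductive, and so $H^1(L_n,V)=0$.
\end{proof}

\begin{lem}\label{lem: w}
Let $G$ be admissible and $r\geq1$. Then $w(\Gh)\geq r$ if and only if $G$ has a quotient isomorphic to $[\s](\Z/p\Z)^r$ for a prime $p$, to $[\s]\Ga^r$, or to $[\s]\Ga^r\rtimes\Gm^\s$.
\end{lem}
\begin{proof}
Let $V$ be a constant module, on which $\Gh$ acts through $\chi$, and let $c_1,\dots,c_r$ be cocycles with values in $V$. The character $\chi$ factors through the torus $\Gh/\Gh_f$, so its image is $1$ or $\Gm$. After composing with a power of $\s$, the $c_i$ and $\chi$ factor through $G^\sharp$. Then
$$G^\sharp\to(V^r)^\N\rtimes\chi(G^\sharp),\qquad g\mapsto\big((c_i(\s^ng))_{i,n},\chi(g)\big)$$
is an equivariant morphism, and every quotient map as in the statement has this form. It is surjective if and only if the homomorphisms $c_i\s^n\colon\ker\chi\to V$ are linearly independent over $\F$. As $H^1(\chi(G^\sharp),V)=0$, this means that the classes of the $c_i$ are independent over $\F[\s^{\pm1}]$.
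\end{proof}

\section{The differential fundamental group and the shift}

\subsection{Relation to $\s$-Picard-Vessiot theory}

Let $F=k(x)$, let $\Sigma\subseteq k$ be a union of $s$ classes modulo $\Z$, where $0\leq s<\infty$, and let $\cO=k[x][\frac1{x-a}\mid a\in\Sigma]$. Finitely generated differential modules over $\cO$ are free, so they correspond to equations $\de(y)=Ay$ with $A\in\cO^{n\times n}$. We let $\cC$ denote either the category of all these modules or, for an integer $d\geq0$, the full subcategory $\cC_d$ of modules that are regular singular at the finite points and have slopes at most $d$ at $\infty$. In both cases $\cC$ is closed under subquotients, duals, tensor products, extensions and pullback by $\s^{\pm1}$.

We recall the Tannakian description of $\cC$ (see \cite{Andre} and \cite[Ch.~10]{vdPS}). In the Picard-Vessiot extension of $F$ for all objects of $\cC$, let $R$ be the $\cO$-algebra generated by their solutions, and let $\Pi$ be the differential Galois group. Then $\Spec R$ is a $\Pi$-torsor over $\cO$, and $V\mapsto M(V)=(R\otimes_kV)^\Pi$ is an equivalence from the representations of $\Pi$ to $\cC$. For an algebraic group $E$, conjugacy classes of morphisms $\Pi\to E$ correspond to $E$-torsors with connection over $\cO$ whose associated modules lie in $\cC$.

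By the uniqueness of Picard-Vessiot extensions, $\s$ extends to an automorphism of $R$ commuting with $\de$. We fix an arbitrary such extension and let $\s$ act on $\Pi$ by $g\mapsto\s^{-1}g\s$. If $\Pi$ acts on a fundamental matrix $Y$ through $\f\colon\Pi\to\GL_n$, then it acts on $\s^i(Y)$ through $\f\s^i$.

\begin{lem}\label{lem: translation}
Let $G\leq\GL_n$ be a $\s$-algebraic group. Then $G$ is a $\s$-Galois group of an equation in $\cC$ if and only if $G$ is $\s$-reduced and, for some extension of $\s$ to $R$, there is an equivariant surjection $\Pi\to\Gh$.
\end{lem}
\begin{proof}
Let $Y\in\GL_n(R)$ be a fundamental matrix of an equation in $\cC$, with associated morphism $\f$. By \cite[Props.~1.5 and 2.15]{DHW1}, $F\{Y,1/\det Y\}$ is a $\s$-Picard-Vessiot ring, and the $i$-th order Zariski closure of its $\s$-Galois group $H$ is the classical Galois group of $Y,\dots,\s^i(Y)$. So $H^\sharp$ is the image of $(\f\s^i)_{i\geq0}$. Since $\s$ is an automorphism of $\Pi$, the group $H$ is $\s$-reduced and $\widehat H$ is the image of $(\f\s^i)_{i\in\Z}$.

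If $G$ is $\s$-reduced and $\Pi\to\Gh$ is an equivariant surjection, we take for $\f$ its zeroth coordinate and obtain $H=G$. Conversely, let $(R',\s')$ be a $\s$-Picard-Vessiot ring for an equation in $\cC$. It is a union of classical Picard-Vessiot rings of objects of $\cC$, so we may regard it as a differential subalgebra of $R\otimes_\cO F$. The differential $F$-embedding $\s^{-1}\s'$ of $R'$ is the restriction of some $g\in\Pi$. For the extension $\s g$ of the shift, $R'$ is of the form considered above.
\end{proof}

\subsection{Local groups and cohomology}

We use the formal classification of differential modules \cite[Ch.~3]{vdPS}. Let $t$ be a local parameter at $a\in k\cup\{\infty\}$. Solutions at $a$ are built from $k((t))$, $\log t$, powers $t^\alpha$ with \emph{exponents} $\alpha\in k$, and exponentials $e^q$, where the \emph{exponential factors} $q$ are polynomials in a root of $t^{-1}$ without constant term. The slopes are the degrees in $t^{-1}$ of the exponential factors.

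Let $I_a\leq\Pi$ be the image of the differential Galois group of $k((t))$. It is defined up to conjugacy, and it acts trivially on $V$ exactly if $M(V)$ is non-singular at $a$. Given a $\Q$-subspace $\Lambda$ of $k$ containing $\Q$, let $D_a\leq I_a$ be the image of $\Hom(k/\Lambda,k^\times)$, where $h$ acts by $t^\alpha\mapsto h(\alpha)t^\alpha$ and fixes $\log t$ and all $e^q$. The image of $D_a$ in any algebraic group is a torus, and $D_a$ acts trivially on $V$ exactly if the exponents of $M(V)$ at $a$ lie in $\Lambda$. Since $Y(x+n)$ behaves at $a$ as $Y(x)$ does at $a+n$, every morphism $\f$ from $\Pi$ to an algebraic group satisfies, for $a\in k$,
\begin{equation}\label{eq: shift}
\f\s^n(I_a)=1\iff\f(I_{a+n})=1,\qquad \f\s^n(D_a)=1\iff\f(D_{a+n})=1 .
\end{equation}
Moreover $\f(I_a)=1$ for almost all $a$. Hence an equivariant morphism from $\Pi$ to a group shift maps $I_a$, for $a\in k$, to a group supported in a finite set.

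For finite $S\subseteq\Sigma$, the \'etale fundamental group $\pi_1(\mathbb A^1\setminus S)$ is a quotient of $\Pi$. It is the free profinite group on elements $\gamma_a$, $a\in S$, where $\gamma_a$ generates a conjugate of the image of $I_a$ \cite[XIII, Cor.~2.12]{SGA1}.

For $f\in k[x]$, with $\deg f<d$ if $\cC=\cC_d$, the equation $\de(y)=fy$ defines a character $\chi_f$ of $\Pi$. The map $f\mapsto\chi_f$ is an injective homomorphism onto the group of characters without finite singularities, and $\chi_f\s=\chi_{\s(f)}$. For $f\neq0$, both $\deg\chi_f$ and the slope at $\infty$ equal $\deg f+1$.

We write $\irr(V)$ for the sum of the slopes of $M(V)$ at $\infty$, counted with multiplicity.

\begin{lem}\label{lem: cohomology}
Let $V$ be a non-zero $\Pi$-module.
\begin{enumerate}
\item If $\F=k$, then $H^1(\Pi,V)=M(V)/\de M(V)$ and $H^2(\Pi,V)=0$.
\item If $V$ is constant, then $H^1(\Pi,V)$ is free of rank $s$ over $\F[\s^{\pm1}]$.
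\item If $s\geq1$, then $H^1(\Pi,V)$ has infinite dimension over $\F$.
\item If $s=0$, then $\Pi$ is connected, and $\dim H^1(\Pi,V)=\irr(V)-\dim V+\dim V^\Pi$ for $\F=k$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Every $r\in R$ lies in a submodule $M$ belonging to $\cC$. The extension $M\oplus\cO e$ with $\de(e)=r$ also belongs to $\cC$, so the inclusion $M\to R$ extends to it. Thus $\de$ is surjective on $R$, and $0\to V\to R\otimes V\xrightarrow{\de}R\otimes V\to0$ is exact. The module $R\otimes V$ has no higher cohomology, since it becomes the injective $\Pi$-module $R\otimes k[\Pi]\otimes V$ after the faithfully flat base change $\cO\to R$. Now take the long exact sequence.

(ii) By Kummer theory, $H^1(\Pi,\F_p)\simeq\cO^\times/\cO^{\times p}$, which has the basis $x-a$, $a\in\Sigma$. If $\chi\s=\chi$, then $\chi$ has no finite singularities by \eqref{eq: shift}, so $\chi=\chi_\lambda$ with $\lambda\in k$. Then $M(k_\chi)=\cO e$ with $e\in R^\times$, $\de(e)=-\lambda e$ and $\s(e)\in k^\times e$. The isomorphism in (i) sends $\de(y)$ to the cocycle $g\mapsto gy-y$, so it commutes with $\s$. By partial fractions, the elements $e/(x-a)$, $a\in\Sigma$, form a basis of $\cO e/\de(\cO e)$. In both cases $\s$ permutes the basis, up to scalars, in $s$ free orbits.

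(iii) Let $\F=k$, fix a basis of $M(V)$ and let $e$ be a basis vector. If the matrix of $\de$ has no pole at $a$, then no element of $\de M(V)$ has a pole of order exactly one at $a$. So the classes of $e/(x-a)$ for these $a\in\Sigma$ are independent. If $\F=\F_p$, then for large $S$ the subspace $H^1(\pi_1(\mathbb A^1\setminus S),V)$ has dimension at least $(|S|-1)\dim V$.

(iv) The affine line is simply connected. In view of (i), the formula is the Euler-Poincar\'e formula $\dim\ker\de-\dim\operatorname{coker}\de=\dim V-\irr(V)$ for a differential module over $k[x]$; see \cite[II.6.21]{Deligne} or \cite[Section 2.9]{Katz}.
\end{proof}

\subsection{Lifting morphisms}

We need two facts about an algebraic group $E$. First, $E=E^oW$ for a finite subgroup $W$ \cite[Lemme 5.11]{BS}. Second, a normal subgroup $L$ that is a torus or semisimple has a \emph{quasi-complement}: a connected normal subgroup $L'$ of $E$ that centralizes $L$, with $LL'=E^o$ and $L\cap L'$ finite. For semisimple $L$, take the identity component of the centralizer. A normal torus is central in $E^o$ and maps with finite kernel to the largest torus quotient of $E^o$. In this case take the preimage of an $E/E^o$-stable subtorus that complements the image of $L$ up to isogeny.

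\begin{prop}\label{prop: projective}
If $E\to\Eb$ is a surjection of algebraic groups, then every morphism $\fb\colon\Pi\to\Eb$ lifts to a morphism $\Pi\to E$.
\end{prop}
\begin{proof}
Lifting in stages, we may assume that the kernel $L$ is a vector group, a finite group, a torus or semisimple. For a vector group the obstruction lies in $H^2(\Pi,L)=0$. In the last two cases we replace $E$ by $L'W$, which maps onto $\Eb$ with finite kernel.

For finite $L$ we use induction on $|L|$. If a Sylow subgroup of $L$ is not normal in $L$, its normalizer in $E$ maps onto $\Eb$ by the Frattini argument, and the kernel is smaller. Otherwise $L$ is nilpotent, and lifting in stages we may assume that it is abelian. The $\Eb$-torsor of $\fb$ is defined over an affine curve $U=\mathbb A^1\setminus S$ with $S\subseteq\Sigma$ finite. The obstruction to lifting it to an $E$-torsor lies in the second \'etale cohomology group of $U$ with values in a twist of $L$ \cite[IV.4.2]{Giraud}. This group vanishes, as $U$ has cohomological dimension at most one.

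The lifted torsor is \'etale over the given one, so the connection lifts uniquely. The conditions defining $\cC_d$ say that certain connected subgroups of the local exponential tori act trivially. Since $L$ is finite, they pass to the lift. We obtain a lift of a conjugate of $\fb$, and hence of $\fb$.
\end{proof}

\subsection{Quotients without elements of finite support}

The following proposition is the source of the admissibility condition. It is closely related to the description of consistent differential and difference systems in \cite{SS}.

\begin{prop}\label{prop: torus}
Let $\rho\colon\Pi\to\Gamma$ be an equivariant surjection onto a group shift with $\Gamma_f=1$. Then $\Gamma$ is a torus, and its characters are of the form $\chi_f$. In particular, they have finite degree.
\end{prop}
\begin{proof}
By \eqref{eq: shift}, $\rho(I_a)=1$ for all $a\in k$. So all representations of $\Gamma$ come from differential modules over $k[x]$, and we may assume $s=0$. Then $\Gamma$ is connected. By Proposition \ref{prop: filtration}(iii), $V=\Lie(\Gamma)$ has finite dimension. The differential of $\s$ gives $V\simeq V^{(1)}$ for the adjoint action.

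Hence the finite set of exponential factors of $M(V)$ at $\infty$ is stable under $q(x)\mapsto q(x+n)$, where terms of degree $\leq0$ are dropped. If $q$ has leading term $cx^\mu$ with $\mu>1$, then $q(x+n)-q(x)$ has leading term $nc\mu x^{\mu-1}$, and the orbit of $q$ is infinite. So all slopes of $M(V)$ are at most $1$.

Let $V'$ be a composition factor of $V$ of dimension $r$. The exponential factors of $\End(V')$ are the $r^2$ differences of those of $V'$, and at least $r$ of them vanish. Lemma \ref{lem: cohomology}(iv) gives
$$0\leq\irr(\End(V'))-r^2+1\leq1-r .$$
Thus $V'$ is given by some $\chi_\lambda$ with $\lambda\in k$. By Lemma \ref{lem: cohomology}(ii) such modules have no non-split extensions, so $\Gamma$ acts diagonally on $V$. Then $[V,V]$ is central, and each $\ad X$ is both semisimple and nilpotent. Hence $\Gamma$ is commutative.

As $\Hom(\Gamma,\Ga)\subseteq H^1(\Pi,k)=0$, all algebraic quotients of $\Gamma$ are tori. The character group of $\Gamma$ is generated by the shifts of finitely many $\chi_f$. It is finitely generated because $f(x+n)=\sum_j\binom nj(\s-1)^jf$. So $\Gamma$ is a torus.
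\end{proof}

An algebraic group with an automorphism is a group shift with $\Gamma_f=1$. So every algebraic quotient of $\Pi$ by an invariant subgroup is a torus.

\begin{cor}\label{cor: periodic}
Every simple periodic $\Pi$-module $V$ is constant.
\end{cor}
\begin{proof}
The intersection of the kernels of all $V^{(n)}$ is invariant, and the quotient by it is algebraic, hence a torus. So $V$ is the trivial module $\F_p$, or $V=k_\chi$ with $\chi$ killed by $\s^n-1$ and by a power of $\s-1$. The character group of a torus is torsion free, so $\chi\s=\chi$.
\end{proof}

\section{Building blocks}

In this section $K=\prod L_n$ is a full shift with basic base $L$ in a group shift $\Gamma$, and $\rb\colon\Pi\to\Gb=\Gamma/K$ is an equivariant surjection. A \emph{solution} is an equivariant surjection $\Pi\to\Gamma$ lifting $\rb$. For a chart $\pi\colon\Gamma\to E$ we put $\fb=\overline\pi\,\rb$. By Proposition \ref{prop: projective}, $\fb$ has a lift $\f\colon\Pi\to E$. By Lemma \ref{lem: chart}, each such $\f$ defines an equivariant lift $\rho=(\rb,(\f\s^n)_n)$. The image of $\rho$ is closed and invariant, so $\rho$ is a solution as soon as its image contains $L_0$.

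\subsection{Simple modules}

Suppose that $L=V$ is a simple $\Gamma$-module. Then $K$ acts trivially on $V$, so $V$ is also a simple $\Pi$-module. If $V$ is periodic, it is constant by Corollary \ref{cor: periodic}, and we put $\cA=\F[\s^{\pm1}]$. Otherwise we let $\cA$ be the field $\End_\Gamma(V)$.

\begin{prop}\label{prop: abelian}
If $\rk_\cA H^1(\Gamma,V)$ is finite and at most $\rk_\cA H^1(\Pi,V)$, then there is a solution.
\end{prop}
\begin{proof}
We first show that an equivariant lift $\rho$ is surjective if $\rho^*\colon H^1(\Gamma,V)\to H^1(\Pi,V)$ is injective. Suppose that $H=\rho(\Pi)\neq\Gamma$. Since $KH=\Gamma$, the group $H\cap K$ is a proper closed submodule of $K\simeq\prod V^{(n)}$. Its projection to some finite product is proper, so it is killed by a non-zero $\Gamma$-morphism $\theta\colon K\to V^{(n)}$ for some $n$. As $H\cap K$ is invariant, we may compose with $\s^{-n}$ and assume $n=0$. Then $\kappa h\mapsto\theta(\kappa)$, for $\kappa\in K$ and $h\in H$, is a well-defined cocycle. Its class is non-zero because coboundaries vanish on $K$, and it is killed by $\rho^*$.

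For either choice of $\cA$, the module $\Hom_\Gamma(K,V)$ is free of rank one with basis $\pi|_K$. As in \eqref{eq: infres}, we have an exact sequence of $\cA$-modules
$$0\to H^1(\Gb,V)\to H^1(\Gamma,V)\to\cA\cdot\pi|_K .$$
The map $\rb^*$ is injective on $H^1(\Gb,V)$. So if the last arrow is zero, every $\rho$ is a solution. Otherwise $H^1(\Gamma,V)=H^1(\Gb,V)\oplus\cA[c]$ for a cocycle $c$ with $c|_K=f\cdot\pi|_K$ and $0\neq f\in\cA$. By hypothesis $Q=H^1(\Pi,V)/\rb^*H^1(\Gb,V)$ has positive rank, and $\rho^*$ is injective if the class of $c\rho$ in $Q$ is not torsion.

If this class is torsion, choose a cocycle $\xi\colon\Pi\to V$ whose class in $Q$ is not torsion, and replace $\f$ by the morphism $g\mapsto\xi(g)\f(g)$. This multiplies $\rho(g)$ by $(\xi(\s^ng))_n\in K$, and so it replaces $c\rho$ by $c\rho+f\xi$. The class of this cocycle is not torsion.
\end{proof}

\subsection{Non-abelian finite groups}

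\begin{prop}\label{prop: finite}
If $s\geq1$ and $L$ is a non-abelian finite minimal normal subgroup, then there is a solution.
\end{prop}
\begin{proof}
As $L$ has trivial center, the quotient $E$ of $\Gamma$ by the centralizer of $L$ is a finite chart. Let $S_0=\{c\in\Sigma\mid\fb(I_c)\neq1\}$. By \eqref{eq: shift}, the support of $\rb(I_{a+m})$ is the translate by $-m$ of the finite support of $\rb(I_a)$. So we can choose $a\in\Sigma$ and $b=a+m$, with $m$ large, such that:
\begin{itemize}
\item $\rb(I_a)$ and $\rb(I_b)$ have disjoint supports;
\item $\{a+1,\dots,b-1\}$ contains $S_0\cap(a+\Z)$ and at least $|L|$ further points.
\end{itemize}
Let $S=S_0\cup\{a,a+1,\dots,b\}$. Then $\fb$ factors through the free profinite group $\pi_1(\mathbb A^1\setminus S)$. Define a lift $\f$ on the generators $\gamma_c$ so that $\f(\gamma_a)$ and $\f(\gamma_b)$ are non-commuting elements of $L$, and so that every element of $L$ is some $\f(\gamma_c)$. Then $\f(\Pi)=E$.

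Choose preimages of $\gamma_a$ and $\gamma_b$ in conjugates of $I_a$ and $I_b$, and let $g\in\Pi$ be their commutator. Conjugation preserves supports, so $\rb(g)=1$. For $n\neq0$ one of $a+n$ and $b+n$ lies outside $S$, so $\f\s^n(g)=1$ by \eqref{eq: shift}. As $\f(g)\neq1$, it follows that $\rho(g)$ is a non-trivial element of $L_0$. The group $\rho(\Pi)\cap L_0$ is stable under $\f(\Pi)=E$, so it equals $L_0$ by minimality.
\end{proof}

\subsection{Tori and semisimple groups}

The construction in the next lemma uses equivariant equations, as in \cite{Hartmann,CMS}. The idea of prescribing one generic semisimple residue and one regular nilpotent residue is taken from \cite{CMS}. We rule out parabolic subgroups by the residue theorem, which keeps all singularities regular.

\begin{lem}\label{lem: residues}
Let $s\geq1$ and let $\Lambda$ have finite dimension over $\Q$. Let $E$ be an algebraic group such that $E^o$ is a torus or semisimple. Then every morphism $\Pi\to E/E^o$ has a lift $\f\colon\Pi\to E$ such that $E^o\leq\f(\Pi)$ and, for some $a\in\Sigma$, the group $\f(D_a)$ is a maximal torus of $E^o$ while $\f(D_c)=1$ for all $c\in\Sigma\setminus\{a\}$.
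\end{lem}
\begin{proof}
By Proposition \ref{prop: projective}, applied to a finite subgroup meeting all components of $E$, there is a lift $\psi$ with finite image $W$. Let $C\to\mathbb P^1$ be the corresponding $W$-cover of smooth connected projective curves. Choose a maximal torus $T$ of $E^o$ and $X_0\in\Lie(T)$ such that $d\theta(X_0)\notin\Lambda$ for every non-trivial character $\theta$ of $T$. This is possible because $k/\Lambda$ has infinite dimension over $\Q$. Choose $a=a_0\in\Sigma$ unramified in $C$.

If $E^o$ is a torus, put $r=1$, $X_1=-X_0$ and $a_1=\infty$. If $E^o$ is semisimple, then $\Lie(E)$ is spanned by nilpotent elements. In this case choose nilpotent $X_1,\dots,X_r$ with $X_1$ regular and $X_0+\dots+X_r=0$, and further distinct unramified points $a_1,\dots,a_r\in\Sigma$. Pick $y_i\in C$ above $a_i$.

Since the $X_i$ sum to zero, there is a $\Lie(E)$-valued differential form on $C$ that is regular outside the $y_i$ and has at most a simple pole, with residue $X_i$, at $y_i$. Let $\omega$ be the sum of its translates under $W$, which acts on both $C$ and $\Lie(E)$. Then $\omega$ is invariant, its poles are simple and lie above the $a_i$, and its residue at $y_i$ is $X_i$ if $a_i\neq\infty$.

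The $E$-torsor of $\psi$ is induced from $C$, so $d-\omega$ descends to a new connection on it. This connection is regular singular everywhere and induces the same $E/E^o$-torsor. After conjugation it therefore defines a lift $\f$.

At points other than the $a_i$, the image of the local group is finite. Let $a_i\neq\infty$. As $\ad X_i$ has no non-zero integer eigenvalue, successive gauge transformations $\exp(t^jZ)$ with $Z\in\Lie(E)$ bring the connection at $y_i$ to the form $d-X_i\,dt/t$. So, up to conjugacy, $\f(I_a)=\f(D_a)=T$, and $\f(I_{a_i})=\exp(kX_i)$ for $i\geq1$. A torus inside a finite or unipotent group is trivial, which proves the assertions on the $D_c$. If $E^o$ is a torus, we are done.

Let $E^o$ be semisimple and $P=\f(\Pi)\cap E^o$. Some Borel subgroup $B'$ of $P^o$ has a regular nilpotent element in its Lie algebra. It contains a maximal torus $T'$ of $E^o$ and lies in a Borel subgroup $B$ of $E^o$. A regular nilpotent element of $\Lie(B)$ has a non-zero component in every simple root space of $(B,T')$. Since $\Lie(B')$ is $T'$-stable, we get $B'=B$. So $P$ is parabolic.

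Suppose that $P\neq E^o$. The determinant of the action of $\f(\Pi)$ on the Lie algebra of the unipotent radical of $P$ is a character $\theta$ that is non-trivial on the maximal tori of $P$. Then $\theta\f$ belongs to a regular singular equation $\de(y)=fy$ whose local group is infinite at $a$ and finite at all other points of $\mathbb P^1$. So $f\,dx$ has exactly one irrational residue. This contradicts the residue theorem.
\end{proof}

\begin{prop}\label{prop: reductive}
If $s\geq1$ and $L$ is a torus or semisimple, then there is a solution.
\end{prop}
\begin{proof}
Composing $\rb$ with a coordinate map $\Gb\to\GL_n$ gives a single differential module. Let $\Lambda$ be spanned by $1$ and the exponents of this module at its finitely many singularities. By \eqref{eq: shift}, $\rb(D_c)=1$ for all $c\in\Sigma$.

Let $E$ be a chart, $L'$ a quasi-complement of $L$ in $E$, and $E_1=E/L'$. Then $L\to E_1^o$ is an isogeny, and $E$ maps onto $E_1\times_{E/E^o}\Eb$. Apply Lemma \ref{lem: residues} to $E_1$ and the morphism $\Pi\to E/E^o=E_1/E_1^o$ induced by $\fb$. This gives $\f_1\colon\Pi\to E_1$ and a point $a$. By Proposition \ref{prop: projective}, $(\f_1,\fb)$ lifts to $\f\colon\Pi\to E$.

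For $c\in\Sigma$, the group $\f(D_c)$ is a subtorus of $L$ with image $\f_1(D_c)$. So it is a maximal torus for $c=a$ and trivial otherwise. By \eqref{eq: shift}, $\rho(D_a)$ is a maximal torus of $L_0$. The group $\rho(\Pi)\cap L_0$ is stable under $\f(\Pi)$ and centralized by $L'$. As $L\leq\f(\Pi)L'$, it is normal in $L_0$. Since it contains a maximal torus, it equals $L_0$.
\end{proof}

\section{Main result}

The building blocks combine to a theorem on embedding problems with prescribed singularities. It holds for either choice of $\cC$.

\begin{thm}\label{thm: embedding}
Let $s\geq1$, let $\Gamma$ be a group shift and let $K$ be a normal invariant subgroup with $K=K_f$. An equivariant surjection $\Pi\to\Gamma/K$ lifts to an equivariant surjection $\Pi\to\Gamma$ if and only if $w(\Gamma)\leq s$.
\end{thm}
\begin{proof}
The condition is necessary because $w(\Pi)=s$ by Lemma \ref{lem: cohomology}(ii). It passes to quotients of $\Gamma$. So, by Proposition \ref{prop: filtration}(i) and induction, it suffices to prove the converse when $K$ is a full shift with basic base $L$. By Propositions \ref{prop: finite} and \ref{prop: reductive}, we may assume that $L=V$ is a simple module. We check the hypothesis of Proposition \ref{prop: abelian}.

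If $V$ is constant, then $\rk_\cA H^1(\Gamma,V)\leq s=\rk_\cA H^1(\Pi,V)$. Otherwise $V$ is not periodic. The group $\Gamma/\Gamma_f$ is a quotient of $\Gamma/K$, hence a torus by Propositions \ref{prop: filtration}(ii) and \ref{prop: torus}. So $H^1(\Gamma,V)$ has finite dimension by Lemma \ref{lem: H1 bound}, while $H^1(\Pi,V)$ has infinite dimension by Lemma \ref{lem: cohomology}(iii).
\end{proof}

It remains to realize the torus at the top.

\begin{lem}\label{lem: top}
Let $s\geq0$ and let $G$ be admissible. If $\cC$ contains $\cC_{d(G)}$, then there is an equivariant surjection $\Pi\to\Gh/\Gh_f$.
\end{lem}
\begin{proof}
Let $X$ be the character lattice of $\Gh/\Gh_f$ and $d=d(G)$. Under $\s$, the space $X\otimes\Q$ is a finite sum of unipotent Jordan blocks of size at most $d$. The polynomials of degree less than $d$ in $k[x]$ form, over $\Q$, an infinite sum of such blocks of size $d$. So $X$ embeds equivariantly into the group of characters $\chi_f$ with $\deg f<d$. The dual morphism is the required surjection.
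\end{proof}

\begin{thm}\label{thm: main}
Let $\Sigma\subseteq k$ be a union of $s$ classes modulo $\Z$, where $1\leq s<\infty$. For a $\s$-algebraic group $G$ over $k$ the following are equivalent.
\begin{enumerate}
\item $G$ is a $\s$-Galois group over $k(x)$ of an equation $\de(y)=Ay$ with all finite poles of $A$ in $\Sigma$.
\item $G$ is admissible and has no quotient isomorphic to $[\s](\Z/p\Z)^{s+1}$ for a prime $p$, to $[\s]\Ga^{s+1}$, or to $[\s]\Ga^{s+1}\rtimes\Gm^\s$.
\end{enumerate}
If they hold, the equation can be chosen regular singular at all finite points and with slopes at most $d(G)$ at $\infty$. Every equation over $k(x)$ with $\s$-Galois group $G$ has a slope at least $d(G)$ at $\infty$.
\end{thm}
\begin{proof}
By Lemma \ref{lem: w}, (ii) says that $G$ is admissible and $w(\Gh)\leq s$.

Assume (i) and let $\cC$ be the category of all differential modules over $\cO$. By Lemma \ref{lem: translation}, $G$ is $\s$-reduced and $\Gh$ is an equivariant quotient of $\Pi$. So $w(\Gh)\leq w(\Pi)=s$, and $G$ is admissible by Propositions \ref{prop: filtration}(ii) and \ref{prop: torus}. Moreover, $\Gh$ has a character $\chi_f$ of degree $d(G)$, and hence of slope $d(G)$. Its module is obtained from shifts of the given equation by sums, tensor products, duals and subquotients. None of these operations increases the largest slope at $\infty$. This proves the last assertion, since every equation has its poles in some such $\Sigma$.

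Assume (ii) and take $\cC=\cC_{d(G)}$. The surjection of Lemma \ref{lem: top} lifts to an equivariant surjection $\Pi\to\Gh$ by Theorem \ref{thm: embedding}. By Lemma \ref{lem: translation}, $G$ is a $\s$-Galois group of an equation in $\cC_{d(G)}$.
\end{proof}

By Lemma \ref{lem: H1 bound}, $w(\Gh)$ is finite for admissible $G$, so every admissible group occurs once $s$ is large enough. The groups that occur for regular singular equations are exactly those in (ii) with $\Gh=\Gh_f$.

\section{Equations with polynomial coefficients}

Now let $s=0$ and let $\cC$ be the category of all differential modules over $k[x]$. The groups $H^1(\Pi,V)$ have finite dimension, so the choice made at one step of the induction can obstruct a later step. For characters this cannot be avoided, because the slope is determined by the degree. For all other simple modules we avoid it by giving the semisimple layers large slopes.

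The \emph{slope} of a morphism $\psi$ from $\Pi$ to an algebraic group is the largest slope at $\infty$ in a faithful representation of $\psi(\Pi)$. It does not depend on the representation, does not increase on passing to quotients, and is the same for all $\psi\s^n$.

\begin{thm}\label{thm: polynomial}
A $\s$-algebraic group $G$ is a $\s$-Galois group over $k(x)$ of an equation $\de(y)=Ay$ with $A\in k[x]^{n\times n}$ if and only if $G$ is admissible, $\Gh$ is connected, and every character $\chi$ of $\Gh$ satisfies
\begin{equation}\label{eq: polynomial}
\deg\chi<\infty\qquad\text{and}\qquad\dim_kH^1(\Gh,k_\chi)\leq\max(\deg\chi-1,0).
\end{equation}
\end{thm}
\begin{proof}
The group $\Pi$ is connected and all its characters are of the form $\chi_f$. By Lemma \ref{lem: cohomology}(iv),
\begin{equation}\label{eq: rank one}
\dim_kH^1(\Pi,k_\chi)=\max(\deg\chi-1,0).
\end{equation}
So the conditions are necessary, by Lemma \ref{lem: translation} and Propositions \ref{prop: filtration}(ii) and \ref{prop: torus}.

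For the converse, choose a basic chain $1=N_0\leq\dots\leq N_\ell=\Gh_f$. As $\Gh$ is connected, we may take it so that all semisimple bases are almost simple. Let $c$ be the sum of $\ell$ and the dimensions of all bases. By descending induction we construct equivariant surjections $\rho_i\colon\Pi\to\Gh/N_i$ with the following property:
\begin{itemize}
\item[$(*)$] for every surjection $\beta$ from $\Gh/N_i$ onto a simple algebraic group of adjoint type, $\beta\rho_i$ has slope greater than $c$.
\end{itemize}
Lemma \ref{lem: top} provides $\rho_\ell$, for which $(*)$ is empty. For the induction step we use the notation of Section 3, with $\Gamma=\Gh/N_{i-1}$, $K=N_i/N_{i-1}$ and $\rb=\rho_i$. The group $\Gamma$ is connected and inherits \eqref{eq: polynomial}.

The base $L$ is not a torus. Otherwise, dividing a chart by a quasi-complement, we would find a character of $\Gamma$ that is non-trivial on $L_0$ and trivial on all other $L_n$. No power of $\s-1$ kills such a character. If $L$ is finite, it is central and hence the trivial module $\F_p$. So $L$ is a simple module or an almost simple group.

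Suppose that $L=V$ is a simple module. If $V=\F_p$, then $H^1(\Gamma,V)=0$. If $V=k_\chi$, then \eqref{eq: polynomial} and \eqref{eq: rank one} give $\dim H^1(\Gamma,V)\leq\dim H^1(\Pi,V)$, and both sides vanish if $V$ is constant. If $\dim_kV>1$, then $V$ is not periodic by Corollary \ref{cor: periodic}. The image of $\Gb$ in $\GL(V)$ is connected, reductive and not commutative, so it has a simple adjoint quotient. Hence $\irr(V)>c$ by $(*)$. Lemmas \ref{lem: cohomology}(iv) and \ref{lem: H1 bound} give
$$\dim H^1(\Pi,V)>c-\dim V\geq\ell\geq\dim H^1(\Gamma,V).$$
In all cases Proposition \ref{prop: abelian} yields a solution. It satisfies $(*)$, since every $\beta$ kills the abelian normal subgroup $K$.

Suppose that $L$ is almost simple, with adjoint group $\cS$. By a theorem of Mitschi and Singer (\cite{MS}, \cite[Thm.~11.30]{vdPS}), every semisimple group is the Galois group over $k(x)$ of an equation with polynomial coefficients. So there is a surjection $\Pi\to\cS$. Its slope is positive by Lemma \ref{lem: cohomology}(iv), applied to the adjoint representation. Pullback along $x\mapsto x^m$ preserves polynomial coefficients and the connected group $\cS$, and it multiplies the slope by $m$. The slopes of the morphisms that factor through $\rb$ are bounded by that of a coordinate map. We can therefore choose a surjection $\psi\colon\Pi\to\cS$ of slope greater than $c$ that does not factor through $\rb$.

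A chart $E$ is connected, so it acts on $L$ through $\cS$, and $E\to\cS\times\Eb$ is surjective. Lift $(\psi,\fb)$ to $\f\colon\Pi\to E$ by Proposition \ref{prop: projective}, and let $\rho$ be the associated equivariant lift. The kernels of the $\psi\s^n$ are pairwise distinct. Otherwise $\Pi/\bigcap_n\ker(\psi\s^n)$ would be algebraic, hence a torus by Proposition \ref{prop: torus}. Since $\cS$ is simple and non-abelian, Goursat's lemma shows that $(\psi\s^n)_n\colon\Pi\to\cS^\Z$ is surjective.

The invariant normal subgroup $J=\ker\rb$ has non-trivial image in every factor, so it also maps onto $\cS^\Z$. Thus $\rho(J)\leq K$ maps onto $\cS^\Z$. As $L\to\cS$ is an isogeny, $\rho(J)$ projects onto every finite product of the $L_n$. So $\rho(J)=K$ and $\rho$ is a solution.

Finally, let $\beta$ be as in $(*)$ and suppose that it does not factor through $\Gb$. Then $\beta$ is surjective on some $L_n$, and so it kills the centralizer of $L_n$. Hence $\beta\rho$ agrees with $\psi\s^n$ up to isomorphism, and its slope is greater than $c$. This completes the induction, and Lemma \ref{lem: translation} applied to $\rho_0$ finishes the proof.
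\end{proof}

\begin{cor}\label{cor: algebraic}
Let $\G$ be a linear algebraic group over $k$ and let $\Sigma$ be a union of $s$ classes modulo $\Z$.
\begin{enumerate}
\item If $s\geq1$, then $[\s]\G$ is a $\s$-Galois group of an equation with all finite poles in $\Sigma$ if and only if $w(\G)\leq s$. The equation can be chosen regular singular everywhere.
\item $[\s]\G$ is a $\s$-Galois group of an equation with polynomial coefficients if and only if $\G$ is connected and perfect.
\end{enumerate}
\end{cor}
\begin{proof}
For $G=[\s]\G$ we have $G^\sharp=\G^\N$ and $\Gh=\Gh_f=\G^\Z$. So $G$ is admissible with $d(G)=0$. The constant modules are the trivial modules $V=\F_p$ and $V=k$, and $H^1(\G^\Z,V)=\Hom(\G,V)\otimes_\F\F[\s^{\pm1}]$. Hence $w(\Gh)=w(\G)$, and (i) follows from Lemma \ref{lem: w} and Theorem \ref{thm: main}.

No non-trivial character of $\G^\Z$ has finite degree. So the conditions of Theorem \ref{thm: polynomial} say that $\G$ is connected and has no non-trivial morphism to $\Gm$ or $\Ga$. This proves (ii).
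\end{proof}

The last example shows that, in contrast to Ramis's theorem, a group generated by tori may need many singularities.

\begin{ex}
For $d,r\geq1$, let $T_d\leq\Gm$ be the $\s$-closed subgroup defined by $g^{(\s-1)^d}=1$, and let $G=[\s]\Ga^r\rtimes T_d$ with the scalar action. If $\chi$ is the zeroth coordinate on $\widehat{T_d}$, then $\Gh=\big(\prod_nk_{\chi\s^n}^r\big)\rtimes\widehat{T_d}$. So $G$ is admissible with $d(G)=d$, and $H^1(\Gh,k_\theta)$ has one summand $k^r$ for each $n$ with $\chi\s^n=\theta$.

For $d=1$ we get $w(\Gh)=r$, so exactly $r$ classes of singularities are needed. For $d\geq2$ the characters $\chi\s^n$ are distinct and of degree $d$, so $w(\Gh)=0$. In this case one class suffices for every $r$, and $G$ occurs for an equation with polynomial coefficients if and only if $r\leq d-1$.
\end{ex}

\end{document}
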